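# The sphere has no tiling by small congruent convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Problem 60 of the Scottish Book asks whether the sphere can be tiled by congruent pieces of arbitrarily small diameter. We settle the convex case: the tiles must have diameter greater than 1/18, whether or not the tiling is edge-to-edge. The answer is also negative for non-convex, piecewise smooth tiles with a bounded number of corners, with angles bounded below, or with area comparable to the squared diameter. On closed hyperbolic surfaces we prove a universal lower bound for the area of a piecewise smooth tile.

## 1. Introduction

Ruziewicz asked whether, for every ε > 0, the unit sphere S² can be divided into finitely many congruent, closed, connected regions of diameter less than ε with disjoint interiors [14, Problem 60]. He posed the question for polygonal boundaries, for boundaries of finite length, and for boundaries of measure zero. W. Kuperberg [11] asked it again for topological discs and for convex tiles. His best example is the tiling by 120 triangles, whose diameter is about 0.652.

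**Previous results.** The strongest known results are classifications.

- Edge-to-edge tilings by congruent geodesic polygons, with at least three tiles at every corner, are classified [2, 5, 16]. Such tiles have at most five sides, and the lists contain no arbitrarily small tiles. Side-to-side tilings by curvilinear triangles are classified in [10].
- Without the edge-to-edge hypothesis, only special tiles have been treated: isosceles and right triangles [6], triangles with an irrational angle [4], and regular polygons [1].
- On a closed hyperbolic surface of Euler characteristic χ, a tiling by geodesic n-gons with n ≥ 7 and at least three tiles at every corner has at most 6|χ|/(n−6) tiles [12]. For fundamental domains of groups there is Hurwitz's bound.

To my knowledge, no positive lower bound on the diameter was known even for arbitrary tilings of S² by congruent triangles.

**New results.** Congruences may reverse orientation, and tilings are never assumed to be edge-to-edge.

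**Theorem 1.** *If S² is tiled by congruent convex sets of diameter d, then d > 1/18.*

A *polygon* will mean a closed topological disc bounded by finitely many regular C² arcs, with interior angle in (0, 2π) at every boundary point. Its *corners* are the points where this angle is not π. A polygon need not be convex, and its sides need not be geodesics.

**Theorem 2.** *Let S² be tiled by N ≥ 3 congruent polygons of area A and diameter d.*

*(a) If the tile has at most n corners, then d ≥ ε(n) > 0.*

*(b) The tile has an angle of size at most C/N, where C is an absolute constant.*

*(c) If each tile meets at most D others, then N ≤ N₀(D). Consequently, if A ≥ ηd² with η > 0, then d ≥ ε′(η) > 0.*

Parts (b) and (c) put no restriction on the number of corners. Lunes show that the order 1/N in (b) is best possible.

**Theorem 3.** *There is an absolute constant c > 0 such that, in every tiling of a closed hyperbolic surface by congruent polygons, the tile has area at least c. Hence there are at most 2π|χ|/c tiles.*

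Here a tiling of H²/Γ means a Γ-invariant tiling of H², with everything counted modulo Γ. Compactness matters: H² itself is tiled by congruent horocyclic rectangles of arbitrarily small diameter.

I do not settle Ruziewicz's problem for unrestricted non-convex tiles. By Theorem 2, any polygonal solution would need a number of corners tending to infinity, a ratio A/d² tending to zero, and a corner of angle O(A).

**Method.** The starting point is the method of Barish, Cheng and Luk [3]. They record vertex types as integer solutions of angle-sum equations, and their Counting Lemma uses the fact that all corners of a prototile occur equally often. Rao [15] uses a similar encoding in the plane. Instead of listing the vertex types, we use the linear span that the counting condition forces them to have.

## 2. Angle systems

Consider a tiling of S², or of a closed hyperbolic surface, by N copies of a polygon T. Fix a congruence from T onto each tile.

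A *vertex* is a point lying in at least three tiles. Three tiles in S² or H² have at most two common points, since K₃,₃ is not planar. So each tile has finitely many vertices. They divide its boundary into *edges*, and by connectedness each edge is shared with exactly one other tile. At every boundary point, the angles of the incident tiles sum to 2π.

**Definition.** An *angle system* consists of angles θ₁, …, θ_k in (0, 2π)∖{π}, a positive integer N, and finitely many *nodes* v. Each node carries a vector $m_v\in\mathbb Z_{\ge0}^k$ and a number $s_v\in\{1,2\}$, and we require

$$m_v\cdot\theta=s_v\pi,\qquad \sum_v m_v=N\mathbf 1,\qquad\text{where }\mathbf 1=(1,\dots,1).\tag{1}$$

The *excess* of the system is $E=\sum_i\theta_i-(k-2)\pi$. By (1),

$$\sum_v s_v=N(k-2+E/\pi).\tag{2}$$

A tiling gives an angle system as follows. The θ_i are the angles at the corners of T. The nodes are the points that are corners of some tile, and $m_{v,i}$ counts the tiles whose i-th corner is at v. We put s_v = 1 if some tile has angle π at v, and s_v = 2 otherwise.

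The integral of the geodesic curvature along the boundary is the same for every tile. These integrals cancel across edges, so each of them is zero. By Gauss–Bonnet,

$$E=A=4\pi/N\ \text{ on }S^2,\qquad E=-A\ \text{ on a hyperbolic surface.}$$

Call an angle system *reduced* if no two of its angles sum to 2π.

**Lemma 4.** *Every angle system yields a reduced system with the same N and E, whose angles form a sublist of the original angles. A reduced system has k ≤ 6 − 3E/π.*

*Proof.* Suppose θ_i + θ_j = 2π with θ_j > π. A node v containing j contains it exactly once, and the other angles at v sum to θ_i.

If v also contains i, it consists of i and j alone, and we discard it. Otherwise choose a node containing i, replace one occurrence of i there by the angles of v other than j, and discard v.

Either operation lowers the total numbers of occurrences of i and of j by one. It preserves all other totals and all remaining angle sums. After N operations we may delete i and j, which does not change E. Repeat until the system is reduced.

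In a reduced system each node has at least s_v + 1 ≥ 3s_v/2 angles. So (1) and (2) give k ≥ (3/2)(k − 2 + E/π), which is the stated bound. ∎

**Lemma 5.** *Suppose an integer vector c lies in the span of integer vectors c_v, and c_v·x ∈ πℤ for all v. Then Δ(c·x) ∈ πℤ for some nonzero minor Δ of the matrix with rows c_v.*

*Proof.* Choose a basis of the span among the c_v, and a nonzero maximal minor Δ of this basis (the empty minor is 1). By Cramer's rule, Δc is an integer combination of the basis. ∎

## 3. Convex tiles: proof of Theorem 1

We may assume d < 1. A great circle separates a tile T from each other tile, and T is the intersection of the resulting hemispheres. So T is a convex geodesic polygon. Its angle system is reduced, so by Lemma 4 it has k ∈ {3, 4, 5} angles θ₁ ≤ … ≤ θ_k < π.

The tile lies in a sector of angle θ₁ and radius d. Hence

$$A\le\theta_1(1-\cos d)\le\theta_1d^2/2 .$$

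It suffices to prove that A > θ₁/600, since then d² > 1/300.

**Case 1: θ₂ ≥ π/6.** Put u_i = θ_i/π for i ≤ k, and u_i = 1 for k < i ≤ 5. Then u₁ + … + u₅ > 3.

Lemma 5, with c = **1** and x = θ, gives a nonzero minor Δ of the matrix (m_v) such that ΔA/π is an integer. Thus A ≥ π/|Δ|. After column i is multiplied by θ_i, every row has length at most 2π. Hadamard's inequality gives $|\Delta|\le\prod_{i=1}^5(2/u_i)$, and therefore

$$A\ge\theta_1\,u_2u_3u_4u_5/32 .$$

If 1/6 ≤ u₂ ≤ 3/7, then u₃u₄u₅ ≥ u₃ + u₄ + u₅ − 2 > 1 − 2u₂. So u₂u₃u₄u₅ > u₂(1 − 2u₂) ≥ 3/49.

If u₂ > 3/7, then also u₃ > 3/7. Moreover u₄ > 1/2 and u₅ > 3/5, because the sum exceeds 3. So u₂u₃u₄u₅ > 27/490.

In both cases the product exceeds 32/600, as required.

**Case 2: θ₂ < π/6.** Write α = θ₁, β = θ₂, and τ_i = π − θ_i > 0 for i ≥ 3. Then

$$\sum_{i\ge3}\tau_i=\alpha+\beta-A<2\beta<\pi/3 .$$

So θ_i > 2π/3 for i ≥ 3, and the number $f_v=\sum_{i\ge3}m_{v,i}$ is at most s_v. For x = (α, β, −τ₃, …, −τ_k) we have

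$$m_v\cdot x=(s_v-f_v)\pi,\qquad \sum_v m_v\cdot x=NA=4\pi .$$

Call v *regular* if f_v = s_v, and *singular* otherwise. A regular node has m_v·x = 0, so

$$m_{v,1}\alpha+m_{v,2}\beta<4\beta,\qquad f_v\le2 .$$

There are at most four singular nodes, and each has f_v ≤ 1. The sum σ of their vectors satisfies σ·x = 4π, so

$$\sigma_1\alpha+\sigma_2\beta<4\pi+8\beta,\qquad\sum_{i\ge3}\sigma_i\le4 .$$

Let R be a matrix whose rows are vectors of regular nodes and form a basis of the span of all such vectors. These rows are orthogonal to x. Hence there are at most four of them, and σ is independent of them.

Append σ to R and choose a nonzero maximal minor Δ. By (1), σ equals N**1** modulo the rows of R. Therefore N divides Δ.

Multiply the first column by α/β ≤ 1. The rows of R now have length at most √(4² + 2²) = √20, and the last row has length at most 4π/β + 12. Hadamard's inequality gives

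$$N\le|\Delta|\le\frac\beta\alpha\cdot400\Big(\frac{4\pi}\beta+12\Big)<\frac{2400\pi}{\alpha}.$$

Hence A = 4π/N > α/600. ∎

## 4. A counting lemma in the limit

**Lemma 6.** *Fix k, and take a sequence of angle systems with k angles such that E ≠ 0 and E → 0. After passing to a subsequence, there are a nonempty set I ⊂ {1, …, k} and a constant C such that:*

*(i) E > 0, and θ_i ≤ CE for all i ∈ I;*

*(ii) one can choose a node v in each system so that*

$$\sum_{i\in I}m_{v,i}\Big/\Big(1+\sum_{i\notin I}m_{v,i}\Big)\longrightarrow\infty .$$

*Proof.* Put ξ = (θ, −π) and $w_v=(m_v,s_v)\in\mathbb Z^{k+1}$, so that w_v·ξ = 0. By a diagonal argument, we may assume that each integer vector w satisfies w·ξ = 0 either for all late terms of the sequence or for only finitely many terms. Let L be the real span of the vectors of the first kind. Finitely many of them span L, so L is orthogonal to ξ for all late terms.

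Let X be the set of nodes with w_v ∉ L. Each fixed integer vector outside L occurs as some w_v in only finitely many terms. Hence the least number of angles at a node of X tends to infinity. The nodes contain kN angles in all, so |X|/N → 0.

Pass to a subsequence along which

$$\frac1N\sum_{v\in X}m_v\to\mu\in[0,1]^k .$$

By (1) and (2), $\frac1N\sum_vw_v\to e:=(\mathbf 1,k-2)$. Since L is closed, e − (μ, 0) ∈ L. Taking the scalar product with ξ gives the exact identity

$$E=\mu\cdot\theta\qquad\text{for all late terms.}$$

As E ≠ 0, the support I of μ is nonempty, and (i) follows.

Summed over v ∈ X, the numerators in (ii) total at least a fixed positive multiple of N, while the denominators total o(N). This proves (ii). ∎

**Proof of Theorem 3.** Suppose there are tilings with A → 0. Their reduced systems have E = −A < 0, and by Lemma 4 they eventually have k ≤ 6. Pass to a subsequence with k constant. This contradicts Lemma 6(i). ∎

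**Proof of Theorem 2(b).** The tile has a corner, because E = 4π/N ≠ 2π. If the claim fails, there are tilings with θ_min/A → ∞, and so A → 0. Their reduced systems have k ≤ 5. Along a subsequence, Lemma 6(i) gives θ_min ≤ CA, a contradiction. ∎

For part (a) we use the chord theorem of Lévy and Hopf [9]: if a compact connected plane set contains two points differing by jw, where j is a positive integer, then it contains two points differing by w.

**Lemma 7.** *Let T ⊂ S² be a polygon of area A and diameter d < π. Let ρ be a rotation through an angle φ > 0 about a point of ∂T. If T and ρT have disjoint interiors, then A ≤ φ(1 − cos d).*

*Proof.* Use polar coordinates (r, ψ) about the centre of ρ. The interior of T is simply connected and avoids both poles. It therefore lifts to a connected open set U ⊂ (0, d] × ℝ.

No two points of U differ by (0, φ). Applying the chord theorem to paths in U, no two points of U differ by a nonzero integer multiple of (0, φ). So each line r = const meets U in measure at most φ. Integrating against sin r dr gives the bound. ∎

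**Proof of Theorem 2(a).** Suppose there are tilings with a fixed number k of corners and d → 0. Apply Lemma 6 to their angle systems, without reducing them.

Consider the node v given by (ii). At most $1+\sum_{i\notin I}m_{v,i}$ of the tiles around v fail to have a corner from I there. So eventually there are 2k + 1 consecutive tiles around v, each with a corner from I at v.

Two of these tiles have the same corner at v and the same orientation. They differ by a rotation about v through an angle 0 < φ ≤ 2kCA. Lemma 7 gives 1 − cos d ≥ 1/(2kC), a contradiction. ∎

## 5. Tiles with boundedly many neighbours

Lemma 4 can merge many nodes of small degree into one node of large degree, so Theorem 2(c) needs a further idea. We show that only boundedly many angle values occur at vertices. This is a statement about words.

In a cyclic word with some positions marked, a *gap* is an occurrence aXb running from one marked letter a to the next marked letter b. The word X may be empty.

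**Proposition 8.** *For every M there is K(M) with the following property. Take finitely many cyclic words, each a copy of one of four fixed words of equal length, and each with between 1 and M marked positions. Suppose their gaps are paired off so that paired gaps read aXb and a′Xb′, with a ≠ a′ and b ≠ b′. Then at most K(M) different letters occur at marked positions.*

**Proof of Theorem 2(c), assuming Proposition 8.** Three tiles share at most two points, so each tile has at most M = D² vertices. It has at least one, since N ≥ 3.

The vertices and corners cut the union of the tile boundaries into finitely many arcs. Their lengths satisfy homogeneous integer linear equations, which say that corresponding sides (arcs between consecutive corners) of different tiles have equal length. Replace the lengths by a positive integer solution of these equations, and subdivide each arc into that many parts.

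Reading the angles at all division points around a tile now gives the same cyclic word for every tile, up to direction. Mark the letters at vertices. Record each tile four times: in both directions, and with or without the substitution θ ↦ 2π − θ.

Inside an edge, the angles of its two tiles sum to 2π. At each end of the edge they sum to less, because a third tile is present. So Proposition 8 applies, and at most K = K(M) angle values occur at vertices.

For t ∈ (0, π), let c(t) be the number of angles t of T minus the number of angles 2π − t. Define c_v(t) in the same way from the angles at a vertex v. Points lying in only two tiles contribute zero to these counts, so

$$Nc=\sum_{\text{vertices }v}c_v .$$

These vectors are supported on a common set of at most K coordinates, and each c_v has length at most D + 1. With x(t) = π − t we have

$$c_v\cdot x=(\deg v-2)\pi,\qquad c\cdot x=2\pi-A .$$

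Lemma 5 and Hadamard's inequality give A ≥ π/(D+1)^K. Hence N ≤ 4(D+1)^K.

Finally, suppose A ≥ ηd². The tiles meeting a given tile lie in a cap of radius 2d, whose area is at most 4πd². So we may take D = ⌊4π/η⌋, and then πd² ≥ A ≥ 4π/N₀(D). ∎

### Three lemmas on words

Call a set of words *r-simple* if it is contained in

$$p_1^*\cdots p_r^*=\{p_1^{e_1}\cdots p_r^{e_r}:e_i\ge0\}$$

for some nonempty words p_i, called generators. It has *scale at most s* if moreover all |p_i| ≤ s. These are the bounded languages of [8], and Lemma 9 is in the spirit of Lyndon's parametric words [13].

In each lemma, *bounded* means bounded in terms of r (and δ), independently of the alphabet and of all lengths. *Simple* means r′-simple with r′ bounded. Reversals, bounded unions and bounded products of simple sets are simple.

A word is *primitive* if it is not a proper power. We use the Fine–Wilf theorem [7]: a word with periods a and b and length at least a + b has period gcd(a, b).

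**Lemma 9.** *Let W and W′ range over an r-simple set. Write W = HY and W′ = HY′, where H is their longest common prefix. Then the words H, Y, Y′ form a simple set. In particular, if U and UV range over simple sets, so does V.*

*Proof.* A *run of type (p, p′)* is a word $p^jp'$ with j ≥ 0, where p is primitive and p′ is a proper prefix of p, possibly empty. Runs of one type form a 2-simple set. Initially W and W′ are products of r runs of known types.

We delete common prefixes step by step. We discard empty runs, and stop if either word is exhausted. A run may be declared *closed* if the letter following it exists and breaks its period. Initially no run is closed. A shortened run keeps its status unless stated otherwise. Give closed runs weight 2 and all others weight 3.

Let P and Q be the current first runs of the two words, with primitive periods p and q, named so that |p| ≤ |q|. If p = q, delete the shorter run from both words.

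If p ≠ q, let G be the longest common prefix of $p^\infty$ and $q^\infty$. By Fine–Wilf, |G| < 2|q|. There are three cases.

1. *Both runs are longer than G.* Delete G and stop.

2. *|Q| ≤ |G|.* Then Q is one of at most two words of its type. If |Q| ≤ |P|, delete Q from both words. Otherwise delete P, and regard the rest of Q as a non-closed run whose period is a cyclic shift of p.

3. *|P| ≤ |G| < |Q|.* Delete P from both words. Write the rest of Q as $(P^{-1}G)(G^{-1}Q)$. The first factor, if nonempty, is a run whose period is a cyclic shift of p, and we declare it closed. The second factor keeps the status of Q. If P was closed and P ≠ G, the next letters of the two words differ, and we stop.

Every step that does not stop lowers the total weight, so there are at most 6r steps. Each step has boundedly many outcomes. The outcome and the old types determine the types of the deleted run and of the new runs. So H, Y and Y′ are products of boundedly many runs from a bounded list of types. ∎

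**Lemma 10.** *Let F be r-simple of scale at most s, and let δ > 0. Consider all pairs of words UaXbV and U′a′Xb′V′ in F, with letters a ≠ a′ and b ≠ b′, and with |X| + 2 ≥ δs. Then the words Ua and UaX form a simple set.*

*Proof.* It suffices to cut X = X₁X₂ so that UaX₁ and U′a′X₁ range over a simple set. Indeed, Lemma 9 then shows that X₂bV and X₂b′V′ range over a simple set, and hence so does their longest common prefix X₂. Lemma 9 applied to the reversals of UaX₁ and U′a′X₁ does the same for Ua.

Every prefix of a word of F is a word of $p_1^*\cdots p_r^*$ followed by a prefix of some p_i. If δs < 8r, all these prefixes form a simple set, and any cut works.

Otherwise put h = ⌊δs/(8r)⌋, so that s/h is bounded. The boundaries between powers in the two words cut X into fewer than 2r pieces. Some piece has length at least 3h. It lies within a power of a generator p in the first word, and within a power of a generator q in the second.

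Among the first h positions of this piece, choose one whose offset within its copy of p is a multiple of h, allowing offset zero. Cut X there, and let B be the next 2h letters. There are boundedly many choices for this offset and for B. In particular, UaX₁ ranges over a simple set.

In the second word, the cut has an offset z ∈ [0, |q|) at which B occurs in $q^\infty$. Fix q and B, and divide [0, |q|) into boundedly many intervals of length at most h.

Two occurrences of B starting in the same interval differ by a period of B smaller than h. By Fine–Wilf, this difference is a multiple of the least period t of B. Let u be the prefix of B of length t, and let q₀ be the prefix of q preceding the first occurrence in the interval containing z. Then the prefix of q of length z lies in $q_0u^*$. So U′a′X₁ also ranges over a simple set. ∎

**Lemma 11.** *Let F′ be an r-simple set consisting of factors of words of $p_1^*\cdots p_r^*$, where all |p_i| ≤ s. Then F′ is simple of scale at most s.*

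*Proof.* We may assume that the generators of F′ are primitive and that all of them are used. Let q be a generator longer than s.

If $q^j$ is a factor of a word of $p_1^*\cdots p_r^*$, then j < 2r. Otherwise a power of some p_i would overlap $q^j$ in at least 2|q| letters, and Fine–Wilf would contradict the primitivity of q.

The word q is itself such a factor. So it lies in $u^*p_1^*\cdots p_r^*v^*$ for some words u, v of length at most s. Replace $q^*$ by 2r copies of this expression, and do the same for every generator longer than s. ∎

### Proof of Proposition 8

We remove gaps in rounds. *Removing* a gap aXb means deleting X and separating a from b. The resulting linear pieces are called *fragments*. A fragment without gaps is a single marked letter, which we *output*. When no gaps remain, every marked letter has been output.

The other fragments are sorted into *classes*. A class has a list p₁, …, p_r, and each of its fragments reads $p_1^{e_1}\cdots p_r^{e_r}$ with all e_i ≥ 1. The *scale* of the class is max |p_i|, so each of its fragments has at least this length. Fragments whose words form an r-simple set of scale at most s can be sorted into at most 2^r classes of scale at most s.

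*Round 0.* Let ℓ be the common length of the cyclic words. Remove every gap with |X| + 2 ≥ ℓ/M. Each cyclic word w loses at least one gap. Each fragment, together with its two adjacent removed gaps, occurs in the linear word w³. By Lemmas 10 and 9, applied to the four words w³, the fragments form a simple set. Sort them into classes, called *roots*.

*Round t ≥ 1.* Let s be the largest scale of a nonempty class, and *select* one nonempty class of that scale. Remove every remaining gap with |X| + 2 ≥ s/M. Paired gaps are always removed together, so Lemma 10 applies to the union of the nonempty classes.

Every fragment that loses a gap leaves its class. By Lemmas 10, 9 and 11, the pieces coming from a given class form a simple set whose scale is at most the scale of that class. Output the single letters, and sort the other pieces into new classes, the *children* of that class.

A fragment of length at least s has a gap with |X| + 2 ≥ s/M. So every class of scale s becomes empty in this round. Since scales never increase from parent to child, we obtain:

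(∗) *At the end of a round, the selected class and all its ancestors are empty.*

By induction on t, the following are bounded in terms of M and t: the number of classes created up to round t, the lengths of their lists, and the number of different letters output so far. It remains to bound the number of rounds in terms of M.

Record only the forest of classes, together with the rounds in which each class is created, selected or emptied. For fixed M and t, there are finitely many possible records of the first t rounds. If the number of rounds were unbounded, König's lemma would give an infinite record all of whose initial parts occur.

In this record, consider the selected classes and their ancestors. By (∗), each of them eventually becomes empty, so it has finitely many children. There are finitely many roots. The depth is at most M, because a piece has fewer gaps than the fragment it comes from. Hence these classes form a finite forest. But a different class is selected in every round, a contradiction. ∎
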